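\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}

\newcommand{\A}{{\mathbf A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\Gammabar}{{\overline{\Gamma}}}

\begin{document}

\title[Ad\`{e}lic discreteness for Drinfeld modules]{Finitely generated submodules of a Drinfeld module are ad\`{e}lically discrete}
\author{Claude}
\date{Autonomous unpublished manuscript}

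\begin{abstract}
Let $K$ be the function field of a positive dimensional variety over a finite extension of $\F_p(\theta)$, and let $\A_K$ be the ring of ad\`{e}les attached to a cofinite set of prime divisors of that variety. Let $X\subseteq\bG_a^g$ be a subvariety, and let $\Gamma\subseteq K^g$ be a finitely generated submodule for the action of a Drinfeld module. Ghioca and Scanlon proved that $X(\A_K)\cap\Gammabar=X(K)\cap\Gamma$ in generic characteristic. In special characteristic they proved the same equality under four further hypotheses, using the model theory of separably closed fields. We give one short proof of both theorems, without the further hypotheses, by showing that $\Gamma$ is always discrete in $\A_K^g$. The main tool is Krull's principal ideal theorem.
\end{abstract}


\maketitle

%#######################################################################

\section{Introduction}

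Let $K$ be a field equipped with a set of places, and let $\A_K$ be the corresponding ring of ad\`{e}les. Suppose that $\Gamma$ is a known set of rational points on a variety $Y$, and that we wish to find those which lie on a subvariety $X$. Local information confines them to $X(\A_K)\cap\Gammabar$, where $\Gammabar$ is the closure of $\Gamma$ in $Y(\A_K)$. In the spirit of the Hasse principle, one may ask whether this set contains anything else, that is, whether
\begin{equation}
\label{local global}
X(K)\cap\Gamma=X(\A_K)\cap\Gammabar .
\end{equation}

Poonen and Voloch \cite{PV} studied this question when $Y$ is an abelian variety over the function field of a curve and $\Gamma=Y(K)$. In characteristic zero they showed that $\Gamma$ is discrete, which gives \eqref{local global} at once. In characteristic $p$ they proved \eqref{local global} under additional hypotheses, using Hrushovski's work \cite{Hr} on the Mordell-Lang conjecture to reduce to the case where $X$ is finite. Sun \cite{Sun} obtained related results for semiabelian varieties isogenous to isotrivial ones.

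Ghioca and Scanlon \cite{GS} took $Y=\bG_a^g$ with the diagonal action of a Drinfeld module $\Phi$, and took $\Gamma$ to be a finitely generated submodule. Their treatment splits in the same way. When $\Phi$ has generic characteristic, they show that $\Gamma$ is discrete. When $\Phi$ has special characteristic, they reduce to finite $X$ by a uniform Mordell-Lang theorem, which rests on the dichotomy for minimal groups in separably closed fields. To handle finite $X$ they compare several topologies on $\Gamma$, using Hilbert's irreducibility theorem and the Mordell-Weil theorem for Drinfeld modules \cite{Wang}.

We show that, over the fields considered in \cite{GS}, the module $\Gamma$ is discrete in special characteristic as well. Thus the geometry of $X$ plays no role, and none of the tools just mentioned is needed. The reason is that the constant field in \cite{GS} is transcendental over $\F_p$, so a model of $K$ over $\F_p$ has dimension at least two. Let $P$ be a general closed point of such a model, and let $z$ be a nonzero function vanishing at $P$. In special characteristic, each $\Phi_a(z)$ with $a\ne0$ is a power of $z$ times a unit at $P$. Hence, if $z$ does not vanish identically on some prime divisor through $P$, then neither does any of these $\Phi_a(z)$. There is room for such a divisor because the dimension is at least two. A comparison of ranks then finishes the proof.

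Several of the underlying ideas are known. The comparison of ranks is the one used, at a single place, in \cite[Proposition 2.1]{PV} and \cite[Proposition 3.1]{GS}; in generic characteristic our proof is only a condensed form of theirs. In special characteristic, what we prove is a specialization statement of the kind due to N\'{e}ron \cite{Neron} and Silverman \cite{Silverman} for abelian varieties. The closest precedent is \cite[Proposition 2.4]{PV}, where Silverman's theorem is used, in characteristic zero, to embed $Y(K)$ into a product of two reductions. For the specialization of a single non-preperiodic point of a polynomial by means of heights, see \cite{CS} and \cite[Section 6.2]{GTZ}. Our substitute for heights is a form of the classical argument that controls torsion in the kernel of reduction through the lowest term of the multiplication map. We have not found the discreteness of $\Gamma$ in special characteristic in the literature.

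Section~\ref{statement} fixes the notation, states the theorem and compares it with the results of \cite{GS}. Section~\ref{single point} deals with the multiples of one point, and Section~\ref{main proof} deduces the theorem. Numbered references to \cite{GS} and \cite{PV} are to their arXiv versions.

%#######################################################################

\section{Statement of our results}
\label{statement}

Let $p$ be a prime and put $R:=\F_p[t]$. Let $\F$ be a finite extension of the rational function field $\F_p(\theta)$. (The element $\theta$ is also called $t$ in \cite{GS}.) Let $\cV$ be a normal irreducible variety over $\F$ with $\dim\cV\ge1$, and let $K$ be its function field. This includes the setting fixed at the start of \cite[Section 2]{GS} for both theorems of that paper, where $\cV$ is moreover smooth and projective.

We write $\Omega$ for the set of prime divisors of $\cV$. We call its elements places, and identify each with its valuation $v\colon K\to\mathbb Z\cup\{\infty\}$. The completion of $K$ at $v$ is $K_v$, and its valuation ring is $\OO_v$. Fix any cofinite subset $\Omega_1\subseteq\Omega$, and let $\A_K$ be the restricted product of the $K_v$ with respect to the $\OO_v$, for $v\in\Omega_1$, with its usual topology. We embed $K^g$ diagonally in $\A_K^g$, and a bar denotes closure in $\A_K^g$.

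By a Drinfeld module over $K$ we mean a ring homomorphism $\Phi\colon R\to\End_K(\bG_a)$, written $a\mapsto\Phi_a$, such that
\begin{equation}
\label{phi t}
\Phi_t(x)=\sum_{i=d}^{D}c_ix^{p^i}\quad\text{with } c_i\in K,\ c_dc_D\ne0,\ D\ge1,
\end{equation}
where either $d=0$ and $c_0=\theta$ (\emph{generic characteristic}), or $d\ge1$ (\emph{special characteristic}). Letting $\Phi_a$ act on each coordinate makes $K^g$ an $R$-module, whose submodules we call $\Phi(R)$-submodules. The rank of an $R$-module $M$ is the dimension of $M\otimes_R\F_p(t)$ over $\F_p(t)$.

\begin{thm}
\label{main}
Let $\Phi$ be a Drinfeld module over $K$, of generic or special characteristic. Then every finitely generated $\Phi(R)$-submodule $\Gamma\subseteq K^g$ is discrete and closed in $\A_K^g$. In particular,
$$X(K)\cap\Gamma=X(\A_K)\cap\Gammabar$$
for every subvariety $X\subseteq\bG_a^g$ defined over $K$.
\end{thm}

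In generic characteristic, the last assertion is \cite[Theorem 2.5]{GS}. In special characteristic it contains \cite[Theorem 2.8]{GS}, which has the same conclusion but assumes in addition that:
\begin{enumerate}
\item[(a)] $\Phi$ has only finitely many $t$-power torsion points in $K^{\sep}$;
\item[(b)] $\Phi$ is not isomorphic over $\overline K$ to a Drinfeld module defined over a finite field;
\item[(c)] no coset of a positive dimensional algebraic subgroup of $\bG_a^g$ lies in $X$; and
\item[(d)] $\Gamma$ is full, that is, $K^g/\Gamma$ is a torsion-free $R$-module.
\end{enumerate}

\begin{remark}
\label{hypotheses}
In \cite[Remark 2.9]{GS} it is conjectured that $X(\A_K)\cap\Gammabar=\overline{X(K)\cap\Gamma}$ for arbitrary $X$. For the fields above this follows from Theorem~\ref{main}, since every subset of $\Gamma$ is closed.

The same remark argues that (c) is needed for \eqref{local global}, on the grounds that an integral $\Gamma$ is not discrete when only places of good reduction are used. That assertion does not hold in the present setting, as one can see directly. Take $\F=\F_p(\theta)$, $K=\F(s)$ and $\Phi_t(x)=x^p+sx^{p^2}$, and discard the places $s=0$ and $s=\infty$. The submodule generated by $s$ is an infinite subset of $\F_p[s]$. Reduction at the place $s=\theta$ is injective on $\F_p[s]$, so this submodule is discrete.

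Discreteness does fail for the function field of a curve over a \emph{finite} field, because there an infinite integral $\Gamma$ lies in the compact group $\prod_v\OO_v^g$. Such fields are excluded by the standing hypothesis $\trdeg_{\F}K\ge1$ of \cite[Section 2]{GS}, and we make no claim about \eqref{local global} for them.
\end{remark}

%#######################################################################

\section{The multiples of a single point}
\label{single point}

We use three standard facts about a domain $B$ which is finitely generated over a field $k$; see \cite[Chapters 3, 4, 10 and 13]{Eisenbud}.
\begin{enumerate}
\item[(i)] If $\fm$ is a maximal ideal of $B$, then $B/\fm$ is a finite extension of $k$, and $\fm$ has height $\trdeg_k\Frac(B)$.
\item[(ii)] The primes minimal over a nonzero element of $B$ are finite in number, and each has height one (Krull's principal ideal theorem).
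\item[(iii)] An ideal contained in a finite union of prime ideals is contained in one of them (prime avoidance).
\end{enumerate}

Let $\Phi$ and $\Gamma$ be as in Theorem~\ref{main}. Let $T\subset K$ be the finite set consisting of the coefficients $c_i$ in \eqref{phi t}, the element $1/c_d$, and the coordinates of a finite set of generators of $\Gamma$. Choose a nonempty affine open subset $\Spec A\subseteq\cV$ which avoids the finitely many divisors in $\Omega\setminus\Omega_1$ and satisfies $T\subset A$. The height one primes of $A$ then correspond to a set of places $\Omega_0\subseteq\Omega_1$.

Enlarge $T$ to a finite set of generators of $A$ as an $\F_p(\theta)$-algebra, and let $B$ be the $\F_p[\theta]$-algebra generated by this set. Then $B$ is finitely generated over $\F_p$, and $A$ is obtained from $B$ by inverting the nonzero elements of $\F_p[\theta]$. By construction,
\begin{equation}
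\label{integrality}
c_d\in B^*,\qquad \Gamma\subseteq B^g,\qquad \Phi_a(x)\in xB[x]\ \text{ for all }a\in R.
\end{equation}
For $v\in\Omega_0$ we put $\fp_v:=\{b\in B: v(b)>0\}$. Finally, we fix a maximal ideal $\fm$ of $B$.

\begin{lemma}
\label{divisor}
For each nonzero $z\in B$ there is a place $v\in\Omega_0$ such that $\fp_v\subseteq\fm$ and $v(z)=0$.
\end{lemma}

\begin{proof}
By (i) the field $B/\fm$ is finite, so $\fm\cap\F_p[\theta]$ is generated by an irreducible polynomial $\pi$. Let $\fq_1,\dots,\fq_n$ be the primes of $B$ minimal over the nonzero element $\pi z\in\fm$. They have height one by (ii), whereas $\fm$ has height
$$\trdeg_{\F_p}K=1+\dim\cV\ge2.$$
So by (iii) some $h\in\fm$ lies in none of the $\fq_i$; in particular $h\neq0$.

Let $\fp\subseteq\fm$ be a prime minimal over $h$. It has height one and is not among the $\fq_i$, so $\pi z\notin\fp$. Hence the prime ideal $\fp\cap\F_p[\theta]$ is strictly contained in $(\pi)$, and is therefore zero. It follows that $\fp A$ is a height one prime of the localization $A$, with $\fp A\cap B=\fp$. The corresponding place $v\in\Omega_0$ has $\fp_v=\fp$, and $z\notin\fp$.
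\end{proof}

Applying Lemma~\ref{divisor} with $z=1$, we fix a place $w\in\Omega_0$ such that $\fp_w\subseteq\fm$.

\begin{prop}
\label{constant valuation}
For each nonzero $z\in\fp_w$ there is a place $v\in\Omega_0$ such that
$$v(\Phi_a(z))=v(z)\quad\text{for all nonzero }a\in R.$$
\end{prop}

\begin{proof}
For nonzero $a\in R$, let $u_ax^{q_a}$ be the nonzero term of lowest degree in $\Phi_a(x)$. By \eqref{integrality},
\begin{equation}
\label{factorization}
\Phi_a(z)=z^{q_a}(u_a+zb_a)\quad\text{for some }b_a\in B.
\end{equation}

In generic characteristic we have $q_a=1$ and $u_a=a(\theta)\in\F^*$. Since $w(u_a)=0<w(z)$, the second factor in \eqref{factorization} is a unit at $w$, and we may take $v=w$.

In special characteristic, the lowest term of $\Phi_{t^j}(x)$ is $x^{p^{dj}}$ times a power of $c_d$, for each $j\ge0$. These terms have distinct degrees because $d\ge1$. So $u_a$ is a power of $c_d$ times an element of $\F_p^*$, and hence is a unit of $B$. As $z\in\fp_w\subseteq\fm$, we get $u_a+zb_a\notin\fm$. Now let $v$ be a place given by Lemma~\ref{divisor} for $z$; this choice does not depend on $a$. Neither factor in \eqref{factorization} lies in $\fp_v$, so $v(\Phi_a(z))=0=v(z)$.
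\end{proof}

%#######################################################################

\section{Proof of Theorem~\ref{main}}
\label{main proof}

We keep the ring $B$, the set $\Omega_0$ and the place $w$ of Section~\ref{single point}. For an effective divisor $E=\sum n_v[v]$ supported on $\Omega_0$, put
$$\Gamma(E):=\{(x_1,\dots,x_g)\in\Gamma : v(x_i)\ge n_v\text{ for all $i$ and all }v\in\Omega_0\}.$$
By \eqref{integrality}, this is a $\Phi(R)$-submodule of $\Gamma$, and only the finitely many places with $n_v>0$ impose a condition.

\begin{proof}[Proof of Theorem~\ref{main}]
Among all such divisors with $n_w\ge1$, choose $E$ so that the rank of $\Gamma(E)$ is as small as possible. This rank is finite because $\Gamma$ is finitely generated. We claim that $\Gamma(E)=0$.

If not, some $x\in\Gamma(E)$ has a nonzero coordinate $z$. Then $z\in\fp_w$, so Proposition~\ref{constant valuation} provides a place $v$ for $z$. Put
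$$E':=E+(v(z)+1)[v].$$
For every nonzero $a\in R$, the coordinate $\Phi_a(z)$ of $\Phi_a(x)$ has valuation $v(z)$ at $v$, so $\Phi_a(x)\notin\Gamma(E')$. Thus the class of $x$ in $\Gamma(E)/\Gamma(E')$ is not torsion, and $\Gamma(E')$ has smaller rank than $\Gamma(E)$. This contradicts the choice of $E$ and proves the claim.

Imposing the inequalities $v(x_i)\ge n_v$ at the finitely many places with $n_v>0$ defines an open subgroup $U$ of $\A_K^g$, and $U\cap\Gamma=\Gamma(E)=0$. Hence $\Gamma$ is discrete. If $y\in\Gammabar$, then the open set $y+U$ contains exactly one point of $\Gamma$. That point lies in every neighbourhood of $y$, so it equals $y$, as $\A_K^g$ is Hausdorff. Therefore $\Gammabar=\Gamma$.

Finally, a point of $K^g$ lies in $X(\A_K)$ if and only if it lies in $X(K)$, as one sees from its component at $w$. So $X(\A_K)\cap\Gammabar=X(\A_K)\cap\Gamma=X(K)\cap\Gamma$.
\end{proof}

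\begin{remark}
Let $r$ be the rank of $\Gamma$. Starting from $E=[w]$, we may pass from $E$ to $E'$ as long as $\Gamma(E)\ne0$, so we reach $\Gamma(E)=0$ in at most $r$ steps. In special characteristic each step has $v(z)=0$, and so adds one new place with multiplicity one. Hence in that case $\Gamma$ injects into the product of its reductions at some set of at most $r+1$ places.
\end{remark}

\begin{remark}
Theorem~\ref{main} remains true when $\F$ is an arbitrary field containing $\F_p(\theta)$. Choose a subfield $k\subset\F$ such that $\theta$ is transcendental over $k$ and $\F$ is algebraic over $k(\theta)$. Enlarge $T$ to a finite set of generators of the $\F$-algebra $A$, and let $B$ be the $k[\theta]$-algebra generated by this set. Then $A$ is integral over the localization $B':=B\otimes_{k[\theta]}k(\theta)$. The proof of Lemma~\ref{divisor}, with $k$ in place of $\F_p$, produces a height one prime $\fp B'$ of $B'$. By lying over and incomparability, some height one prime of $A$ lies above it, and this gives the required place. The rest of the argument is unchanged.
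\end{remark}

%#######################################################################

\end{document}
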